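\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\rw}{\mathrm{(rw)}}
\newcommand{\un}{\mathrm{(u)}}
\newcommand{\no}{\mathrm{(n)}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}

\title{Graph Laplacians and their convergence in chordal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Points sampled from a submanifold of Euclidean space determine a neighborhood graph, and with it a random walk, an unnormalized and a normalized graph Laplacian. Hein, Audibert and von Luxburg found the pointwise limits of all three, for a family of weights that depend on the data. We give a short proof of their theorem, with the same bandwidth conditions, rates and exponential deviation bounds. It uses coordinates in which the Euclidean distance to the base point is exactly the norm. In these coordinates a kernel average is a smooth function of the base point and the bandwidth, even at bandwidth zero. One Taylor expansion then gives all three limits, and one application of Bernstein's inequality controls all three sampling errors. Geodesics and curvature do not appear, and the compactly supported kernel only has to be bounded and measurable.
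\end{abstract}

\section{Introduction}

Spectral clustering, diffusion maps and label propagation all work with the Laplacian of a graph that joins nearby data points. When the data lie on a submanifold $M\subset\R^d$, this matrix is meant to stand in for a differential operator on $M$. Which operator it approximates depends on the sampling density, on the edge weights and on the normalization.

Pointwise convergence was first proved by \citet{BN05} for the uniform measure and the Gaussian kernel, and by \citet{HAL05} for the random walk Laplacian with general densities. The data-dependent weights used in the latter paper come from the work of Lafon, see \citet{CL06}. Uniform convergence and sharper rates were obtained by \citet{GK06} and \citet{Sin06}. The theorem that concerns us is the Main Result of \citet{HAL07}. It covers three Laplacians, every value of the reweighting parameter $\lambda$, and manifolds that may be non-compact and have a boundary. Its proof compares Euclidean with geodesic distance to fourth order, expands the kernel and the volume form in normal coordinates, and collects the resulting curvature terms, which cancel in the end.

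Later work has relaxed the assumptions and shortened parts of the argument. Closest in scope are \citet{THJ10}, who treat all three Laplacians for kernels of bounded variation, without stating rates. They reduce to indicator kernels and compute moments in normal coordinates, and for the normalized Laplacian they need a further second-order expansion of the degree. For the unnormalized Laplacian with $\lambda=0$, rates for discontinuous kernels are given by \citet{CGT22} and by \citet{GNT22}. \citet{CW22} analyze density-corrected Gaussian weights. More recently \citet{BP26} have studied the bias of kernel smoothing on manifolds, and \citet{Xu26} has extended the proof by fourth-order distance comparison to symmetric divergences. A textbook account is in \citet[Section 11.2]{BSS26}.

The proof given here rests on the observation that each of the three Laplacians is built from a single averaging operator by taking sums, products and powers. It is therefore enough to show that averaging preserves two properties:
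\begin{itemize}
\item being smooth jointly in the base point and the bandwidth $h$, up to and including $h=0$, which takes care of the bias;
\item being close to the empirical counterpart, which takes care of the variance.
\end{itemize}
Sums, products and powers preserve both for trivial reasons. We need no comparison of distances, no expansion or decomposition of the kernel and no second-order formula for the degree. The reweighted and the normalized Laplacians, which cause most of the work in the proofs of the full theorem, need no estimates of their own. The only outside tools beyond calculus are the inverse function theorem, Bernstein's inequality and the Borel--Cantelli lemma.

Several ingredients are borrowed. Our coordinates are those of the Morse lemma with parameters \citep[Appendix C.6]{Hor85} for the squared Euclidean distance. The construction by a matrix square root is classical, as is the use of such coordinates in Laplace's method; we include the proof. Smoothness in the radius of integrals over Euclidean balls in a submanifold was shown by \citet[Proposition 3.1]{OS18}, using polar coordinates. Writing $M$ as a graph over its tangent plane, and the product rule that identifies the limit, follow \citet{CL06}. From \citet{HAL07} we keep the division into bias and variance, the use of Bernstein's inequality conditionally on a sample point, and the gain of a factor $h$ from the increments of the test function. What we add is the use of the Morse coordinates for this problem and the reduction to the two properties above.

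Section \ref{sec:graphs} recalls the three graph Laplacians. Section \ref{sec:limit} introduces the neighborhood graph and states the theorem. Section \ref{sec:sphere} shows the coordinates on the sphere, where they are explicit. Section \ref{sec:proof} contains the precise assumptions and the complete proof.

\section{Definition of the Three Graph Laplacians}\label{sec:graphs}

Consider an undirected graph on $n$ vertices with non-negative weight matrix $W$. Let $Q$ be the diagonal matrix of the degrees $\frac1n\sum_j W_{ij}$, assumed positive. The random walk, unnormalized and normalized graph Laplacians are
\[
\Delta^\rw=I-Q^{-1}\tfrac1nW,\qquad
\Delta^\un=Q\,\Delta^\rw,\qquad
\Delta^\no=Q^{1/2}\Delta^\rw Q^{-1/2}.
\]

\section{Limits on Random Neighborhood Graphs}\label{sec:limit}

\subsection{The Neighborhood Graph and its Continuous Counterpart}

Let $X_1,X_2,\dots$ be i.i.d.\ points of an $m$-dimensional submanifold $M\subset\R^d$. Their law $P$ has density $p$ with respect to the induced volume $dV$. For a kernel $k$ and a bandwidth $h>0$ put $k_h(y,z)=h^{-m}k(\norm{y-z}^2/h^2)$, and define the averaging operators
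\[
T_hg(y)=\int_M k_h(y,z)\,g(z)\,p(z)\,dV(z),\qquad
\hat T_hg(y)=\frac1n\sum_{i=1}^n k_h(y,X_i)\,g(X_i).
\]
Fix $\lambda\in\R$. The reweighting factor and the reweighted degree are
\[
w_h=(T_h1)^{-\lambda},\qquad q_h=w_h\,T_hw_h,
\]
and the three continuous Laplacians are
\begin{equation}\label{eq:def}
\Delta_h^\rw f(y)=\frac{T_h\big[w_h\,(f(y)-f)\big](y)}{h^2\,T_hw_h(y)},\qquad
\Delta_h^\un f=q_h\,\Delta_h^\rw f,\qquad
\Delta_h^\no f=q_h^{1/2}\Delta_h^\rw\big(q_h^{-1/2}f\big).
\end{equation}
The same formulas with $\hat T_h$ in place of $T_h$ define $\hat w_h$, $\hat q_h$ and $\hat\Delta_h^\rw,\hat\Delta_h^\un,\hat\Delta_h^\no$. At the sample points these are $h^{-2}$ times the operators of Section \ref{sec:graphs} for the weights
\[
W_{ij}=\hat w_h(X_i)\,k_h(X_i,X_j)\,\hat w_h(X_j).
\]
They are exactly the extended graph Laplacians of \citet{HAL07}.

Terms with $k_h(y,X_i)=0$ are omitted from all sums. An empirical quantity may still be undefined because a degree vanishes. Each estimate below includes the assertion that its terms are defined.

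\subsection{The Limit Operator}

Let $\Delta_M=\operatorname{div}\operatorname{grad}$ be the Laplace--Beltrami operator. For $s\in\R$ the weighted Laplacian is
\[
\Delta_sf=p^{-s}\operatorname{div}(p^s\operatorname{grad}f)=\Delta_Mf+\frac sp\inner{\nabla p,\nabla f}.
\]
With $\omega=p^{s/2}$, the product rule gives
\begin{equation}\label{eq:product}
\Delta_M\big[\omega\,(f-f(x))\big](x)=\big(\omega\,\Delta_Mf+2\inner{\nabla\omega,\nabla f}\big)(x)=\omega(x)\,\Delta_sf(x).
\end{equation}

\subsection{Statement of the Limits}

Set $s=2(1-\lambda)$ and
\[
C_1=\int_{\R^m}k(\norm u^2)\,du,\qquad C_2=\int_{\R^m}k(\norm u^2)\,u_1^2\,du.
\]
For a point $x$ and a function $f$, we attach to each Laplacian a limit $L$ and an exponent $\alpha$:
\begin{align*}
\text{random walk:}&& L&=-\frac{C_2}{2C_1}\,\Delta_sf(x), &\alpha&=1,\\
\text{unnormalized:}&& L&=-\frac{C_2}{2C_1^{2\lambda}}\,p(x)^{1-2\lambda}\,\Delta_sf(x), &\alpha&=1,\\
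\text{normalized:}&& L&=-\frac{C_2}{2C_1}\,p(x)^{\frac12-\lambda}\,\Delta_s\Big(\frac f{p^{\frac12-\lambda}}\Big)(x), &\alpha&=2.
\end{align*}
From now on $\Delta_h$ and $\hat\Delta_h$ without a superscript denote any one of the three Laplacians, and $L$ and $\alpha$ are the corresponding values.

\begin{main}
Let $x\in M\setminus\partial M$, $\lambda\in\R$, and suppose that Assumption \ref{ass} holds. If $h=h(n)\to0$ and $nh^{m+2\alpha}/\log n\to\infty$, then almost surely $\hat\Delta_hf(x)\to L$, and
\[
\big|\hat\Delta_hf(x)-L\big|=O(h)+O\bigg(\sqrt{\frac{\log n}{nh^{m+2\alpha}}}\bigg).
\]
\end{main}

For the random walk and the unnormalized Laplacian, the two error terms balance at $h=(\log n/n)^{1/(m+4)}$. The statement contains the Main Result of \citet[Section 3.3]{HAL07}. The finite-sample bounds of their Section 5.4 are recovered in Theorems \ref{th:bias} and \ref{th:variance}.

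\section{Illustration on the Sphere}\label{sec:sphere}

This section is not used in the proof. Let $M=S^2\subset\R^3$ and let $x$ be the north pole. The inverse of Lambert's azimuthal equal-area projection,
\[
\psi(u)=\Big(u\sqrt{1-\norm u^2/4},\;1-\norm u^2/2\Big),\qquad u\in\R^2,\ \norm u<2,
\]
preserves area and satisfies $\norm{\psi(u)-x}=\norm u$. The kernel therefore looks exactly as it does in the plane:
\[
T_hg(x)=\int_{\R^2}k(\norm u^2)\,(pg)(\psi(hu))\,du
\]
for small $h$. Take $p$ uniform and $f(z)=z_3$. Then $w_h$ is constant and $f(x)-f(\psi(hu))=h^2\norm u^2/2$, so $\Delta_h^\rw f(x)=C_2/C_1$. This is the value $L$, since $\Delta_Mf=-2f$. We will see that every submanifold has coordinates with the same distance property, at the price of a smooth Jacobian.

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Notation and Assumptions}

We write $B(y,r)=\{z\in M:\norm{z-y}<r\}$, where $\norm\cdot$ is always the Euclidean norm. Constants may depend on $M,x,k,p,f,\lambda$, but never on $n$, $h$ or $\eps$.

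\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item[(i)] $M\subset\R^d$ is a smooth embedded submanifold of dimension $m\ge1$, possibly with boundary, and $x\in M\setminus\partial M$.
\item[(ii)] $k:[0,\infty)\to[0,\infty)$ is bounded and measurable, vanishes on $[R^2,\infty)$ for some $R>0$, and has $C_1>0$.
\item[(iii)] $p$ and $f$ are measurable on $M$ and of class $C^3$ near $x$, and $p(x)>0$.
\end{enumerate}
\end{assumption}

All of this is assumed in \citet{HAL07}. Their conditions on the global geometry of $M$, the smoothness and monotonicity of $k$, and the condition $k(0)=0$ are not needed.

\subsection{Chordal Coordinates}

\begin{lemma}\label{le:coords}
There are $r>0$ and a smooth map $(y,u)\mapsto\psi_y(u)$, defined for $y\in B(x,r)$ and $u\in\R^m$ with $\norm u<r$, such that each $\psi_y$ is a diffeomorphism onto $B(y,r)$ and
\begin{equation}\label{eq:chord}
\norm{\psi_y(u)-y}=\norm u.
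\end{equation}
The metric $G_y=D\psi_y^\top D\psi_y$ satisfies $G_y(0)=I$ for all $y$, and $G_x(u)=I+O(\norm u^2)$.
\end{lemma}

\begin{proof}
After a rigid motion, $x=0$ and $M$ coincides in a neighborhood of $0$ in $\R^d$ with a smooth graph $\phi(a)=(a,F(a))$, where $F(0)=0$ and $DF(0)=0$. For small $a,v\in\R^m$ we have $F(a+v)-F(a)=Av$ with $A=\int_0^1DF(a+tv)\,dt$. Hence
\[
\norm{\phi(a+v)-\phi(a)}=\norm{S(a,v)\,v},\qquad S(a,v)=(I+A^\top A)^{1/2}.
\]
The matrix $S$ is smooth and equals $I+O(\norm a^2+\norm v^2)$. By the inverse function theorem, $(a,v)\mapsto(a,S(a,v)v)$ is a diffeomorphism between two neighborhoods of the origin. Write its inverse as $(a,u)\mapsto(a,\nu(a,u))$, and put
\[
\psi_y(u)=\phi\big(a+\nu(a,u)\big)\qquad\text{for } y=\phi(a).
\]
Choose $r$ so small that $B(x,2r)$ lies in the graph and both neighborhoods contain all pairs of vectors of norm less than $r$. Then \eqref{eq:chord} holds, and $\psi_y$ embeds $\{\norm u<r\}$ into $B(y,r)$. It is onto, because a point $z=\phi(a+v)$ of $B(y,r)$ has $\norm v\le\norm{z-y}<r$ and so equals $\psi_y(S(a,v)v)$.

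By \eqref{eq:chord}, $D\psi_y(0)$ preserves norms, so $G_y(0)=I$. Since $S(0,v)v=v+O(\norm v^3)$, the maps $\psi_x$ and $\phi$ agree to second order at $0$. Thus $G_x$ agrees to first order with $D\phi^\top D\phi=I+DF^\top DF=I+O(\norm u^2)$.
\end{proof}

Let $J_y=\sqrt{\det G_y}$, a smooth function of $(y,u)$. The last sentence of the lemma and the coordinate formula for $\Delta_M$ give
\begin{equation}\label{eq:flat}
J_y(0)=1,\qquad J_x(u)=1+O(\norm u^2),\qquad \Delta_Mg(x)=\sum_{i=1}^m\partial_i^2(g\circ\psi_x)(0).
\end{equation}

\subsection{Convolutions as Smooth Functions of the Bandwidth}

\begin{definition}
A family of functions $(g_h)_{h>0}$ is \emph{regular} if, for $y$ near $x$ and small $h>0$, the map $(y,h)\mapsto g_h(y)$ agrees with a $C^3$ function on a neighborhood of $(x,0)$ in $M\times\R$. We denote this extension by $g_h(y)$ as well. In particular $g_0$ is defined near $x$.
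\end{definition}

A function that is $C^3$ near $x$ and does not depend on $h$ is regular. Sums and products of regular families are regular, and so are real powers when $g_0(x)>0$.

\begin{proposition}\label{pro:conv}
Let $(g_h)$ be regular.
\begin{enumerate}
\item[(a)] The family $(T_hg_h)$ is regular, and its value at $h=0$ is $C_1\,p\,g_0$.
\item[(b)] If $g_h(x)=0$ for all $h$, then $T_hg_h(x)=\frac12C_2h^2\,\Delta_M(pg_0)(x)+O(h^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $y$ near $x$ and small $h>0$, substitute $z=\psi_y(hu)$. By \eqref{eq:chord},
\begin{equation}\label{eq:conv}
T_hg_h(y)=\int_{\norm u<R}k(\norm u^2)\,(pg_h)\big(\psi_y(hu)\big)\,J_y(hu)\,du.
\end{equation}
The right side makes sense for $(y,h)$ in a full neighborhood of $(x,0)$. The kernel no longer depends on $(y,h)$, and the rest of the integrand is $C^3$ in $(y,h,u)$ for $\norm u\le R$. We may therefore differentiate three times under the integral. Setting $h=0$ and using $J_y(0)=1$ completes the proof of (a).

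For (b), let $\gamma_h=(pg_h)\circ\psi_x$. We have $\gamma_h(hu)=O(h)$, $J_x(hu)=1+O(h^2)$ and $D^2\gamma_h(0)=D^2\gamma_0(0)+O(h)$. So Taylor's formula gives, uniformly for $\norm u\le R$,
\[
\gamma_h(hu)\,J_x(hu)=h\,D\gamma_h(0)\,u+\tfrac12h^2\,u^\top D^2\gamma_0(0)\,u+O(h^3).
\]
Insert this into \eqref{eq:conv}. By symmetry, $\int k(\norm u^2)u_i\,du=0$ and $\int k(\norm u^2)u_iu_j\,du=C_2\delta_{ij}$. The trace of $D^2\gamma_0(0)$ is $\Delta_M(pg_0)(x)$ by \eqref{eq:flat}.
\end{proof}

\subsection{Pointwise Consistency of the Three Graph Laplacians}

\subsubsection{The Bias Part}

\begin{theorem}\label{th:bias}
Under Assumption \ref{ass}, $\Delta_hf(x)=L+O(h)$ as $h\to0$.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:conv}(a), the families $T_h1$, $w_h$, $T_hw_h$ and $q_h$ are regular, with
\[
w_0=(C_1p)^{-\lambda},\qquad q_0=(C_1p)^{1-2\lambda}.
\]
Let $(g_h)$ be any regular family. Apply part (b) to the numerator of $\Delta_h^\rw g_h(x)$ in \eqref{eq:def}, and part (a) to the denominator. Since $pw_0$ is a constant multiple of $p^{1-\lambda}=p^{s/2}$, identity \eqref{eq:product} yields
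\[
\Delta_h^\rw g_h(x)
=-\frac{C_2}{2C_1}\,\frac{\Delta_M\big[pw_0\,(g_0-g_0(x))\big](x)}{(pw_0)(x)}+O(h)
=-\frac{C_2}{2C_1}\,\Delta_sg_0(x)+O(h).
\]
Now use \eqref{eq:def} and $q_h(x)=q_0(x)+O(h)$. The choice $g_h=f$ gives the random walk and the unnormalized case. The choice $g_h=q_h^{-1/2}f$ gives the normalized case.
\end{proof}

\subsubsection{The Variance Part}

Let $B_0=\{x\}$ and $B_\ell=B(x,\ell Rh)$ for $\ell=1,2,3$. An average at a point of $B_\ell$ involves only points of $B_{\ell+1}$. By Proposition \ref{pro:conv}(a), and because $f\circ\psi_x$ is Lipschitz near $0$, there are $h_0,K>0$ such that for $0<h<h_0$,
\begin{equation}\label{eq:H}
K^{-1}\le T_h1\le K\ \text{ on }B_2,\qquad |f-f(x)|\le Kh\ \text{ on }B_1.
\end{equation}
This is all the geometry that the variance part uses.

\begin{definition}
Let $g$ be a deterministic function and $\hat g$ a random one, both allowed to depend on $h$. We write \emph{$\hat g\approx g$ on $B_\ell$} if there is a constant $C$ such that, for all $n\ge1$, $0<h<h_0$ and $0<\eps<1/C$:
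\begin{itemize}
\item $|g|\le C$ on $B_\ell$;
\item with probability at least $1-Cn\exp(-nh^m\eps^2/C)$, we have $|\hat g-g|\le C\eps$ at $x$ and at each of the points $X_1,\dots,X_n$ that lies in $B_\ell$.
\end{itemize}
\end{definition}

Enlarging $C$ weakens these conditions. If $g$ is bounded on $B_\ell$ uniformly in $h$, then $g\approx g$. By a union bound and the mean value theorem, the relation is preserved by sums and products. It is also preserved by real powers when $g$ has a positive lower bound on $B_\ell$ independent of $h$, since then $\hat g\ge g/2$ at the relevant points once $\eps$ is small.

We use Bernstein's inequality \citep[Section 2.8]{BLM13} in the following form. If $Z_1,\dots,Z_n$ are i.i.d.\ with $|Z_i-\E Z_i|\le\beta$ and variance at most $\sigma^2$, then their average differs from $\E Z_1$ by more than $\eps$ with probability at most $2\exp(-n\eps^2/(2\sigma^2+2\beta\eps/3))$.

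\begin{proposition}\label{pro:stable}
Let $\ell\in\{0,1,2\}$. If $\hat g\approx g$ on $B_{\ell+1}$, then $\hat T_h\hat g\approx T_hg$ on $B_\ell$.
\end{proposition}

\begin{proof}
By \eqref{eq:H}, $T_hg$ is bounded on $B_\ell$. Fix $y\in B_\ell$. The variables $Z_i=k_h(y,X_i)g(X_i)$ are i.i.d.\ with mean $T_hg(y)$. Since $k$, $g$ and $T_h1(y)$ are bounded, there is a constant $b$ independent of $y$ with $|Z_i|\le bh^{-m}$ and $\E Z_i^2\le bh^{-m}$. Hence for $\eps\le1$,
\begin{equation}\label{eq:bern}
\Pr\big(|\hat T_hg(y)-T_hg(y)|>\eps\big)\le2\exp\big(-nh^m\eps^2/(4b)\big).
\end{equation}

To treat $y=X_i$, condition on $X_i\in B_\ell$ and replace the $i$-th summand of $\hat T_hg(X_i)$ by $k_h(X_i,X')g(X')$, where $X'$ is an independent point with law $P$. The modified average obeys \eqref{eq:bern}, and it differs from the original by at most $2b/(nh^m)$. We may assume $nh^m\eps^2\ge1$, since otherwise the required probability bound is vacuous for $C\ge2$. The difference is then at most $2b\eps$. A union bound over the points $x,X_1,\dots,X_n$ shows that $\hat T_hg\approx T_hg$ on $B_\ell$. The same argument gives $\hat T_h1\approx T_h1$.

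Finally, on the intersection of the events for $\hat g$, $\hat T_hg$ and $\hat T_h1$, we have at $x$ and at the sample points in $B_\ell$
\[
|\hat T_h\hat g-T_hg|\le\Big(\max_{X_i\in B_{\ell+1}}|\hat g-g|(X_i)\Big)\,\hat T_h1+|\hat T_hg-T_hg|=O(\eps).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:variance}
Under Assumption \ref{ass} there is a constant $C$ such that, for all $n\ge1$, $0<h<h_0$ and $0<\eps<1/C$,
\[
\Pr\big(|\hat\Delta_hf(x)-\Delta_hf(x)|\le\eps\big)\ge1-Cn\exp\big(-nh^{m+2\alpha}\eps^2/C\big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:H}, $w_h$ lies between two positive constants on $B_2$. The same then holds for $T_hw_h$ and $q_h$ on $B_1$. Starting from $1\approx1$ on $B_3$, Proposition \ref{pro:stable} gives in turn
\[
\hat w_h\approx w_h\ \text{ on }B_2,\qquad
\hat T_h\hat w_h\approx T_hw_h\ \text{ and }\ \hat q_h\approx q_h\ \text{ on }B_1.
\]
By \eqref{eq:H}, both $f$ and $\varphi=(f(x)-f)/h$ are bounded on $B_1$. At the point $x$, the definitions \eqref{eq:def} read
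\[
h\Delta_h^\rw f=\frac{T_h(w_h\varphi)}{T_hw_h},\qquad
h\Delta_h^\un f=w_h\,T_h(w_h\varphi),\qquad
h^2\Delta_h^\no f=f-\frac{w_h}{\sqrt{q_h}}\,T_h\Big(\frac{w_hf}{\sqrt{q_h}}\Big),
\]
and likewise with hats. One more use of Proposition \ref{pro:stable} gives $h^\alpha\hat\Delta_hf\approx h^\alpha\Delta_hf$ on $B_0$, with some constant $C'\ge1$. Apply this with $h^\alpha\eps/C'$ in place of $\eps$, and take $C=\max\{C'^3,h_0^\alpha\}$.
\end{proof}

\begin{proof}[Proof of the Main Result]
In Theorem \ref{th:variance} take $\eps=(3C\log n/(nh^{m+2\alpha}))^{1/2}$, which tends to zero. For large $n$ the bound fails with probability at most $Cn^{-2}$. By the Borel--Cantelli lemma it holds almost surely for all large $n$. Adding the bias bound of Theorem \ref{th:bias} finishes the proof.
\end{proof}

Two further points in Section 5.4 of \citet{HAL07} are covered by the same argument.

\begin{remark}[Weak consistency for $\lambda=0$]
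If $\lambda=0$, the random walk and the unnormalized Laplacian at $x$ involve only $h^{-1}\hat T_h\varphi(x)$ and $\hat T_h1(x)$. So \eqref{eq:bern} can be used at the single point $y=x$, with $h\eps$ in place of $\eps$ and without a union bound over the sample. Both Laplacians therefore converge in probability as soon as $h\to0$ and $nh^{m+2}\to\infty$.
\end{remark}

\begin{remark}[Range of bandwidths]
Suppose, as in that paper, that $f$ is bounded, $p>0$ on $M\setminus\partial M$, and $k$ is non-increasing on $(0,\infty)$. Then \eqref{eq:H}, and with it Theorem \ref{th:variance}, holds up to any prescribed $h_{\max}$. Indeed, for $h_0\le h<h_{\max}$ we have $T_h1\le\norm k_\infty h_0^{-m}$ and $|f-f(x)|\le2\norm f_\infty h/h_0$. Choose $\rho>0$ with $k(\rho^2)>0$. Then
\[
T_h1(y)\ge k(\rho^2)\,h_{\max}^{-m}\,P\big(B(y,\rho h_0)\big).
\]
The right side has a positive lower bound on $B(x,2Rh_{\max})$, because this bounded set is covered by finitely many balls $B(y_i,\rho h_0/2)$ with $y_i\in M$, each of positive probability.
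\end{remark}

\end{document}
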